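\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{result}{Main Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Euclidean algorithms over number fields]{Gaussian laws for Euclidean algorithms over number fields with infinitely many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
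The number of steps of Euclid's algorithm is known to be asymptotically normal over $\Z$ and over the Euclidean imaginary quadratic rings. We extend this law to rings with infinitely many units, where the associated Gauss map is not conformal and need not be expanding. We prove it for all algorithms that satisfy an averaged contraction condition. We verify the condition for the nearest-integer algorithms in $\Z[\sqrt2]$, $\Z[\frac{1+\sqrt5}2]$ and $\Z[\zeta_5]$, and construct such an algorithm in every number field of class number one. We also show that the square continued fraction in the Minkowski plane converges almost everywhere and is mixing.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:1}
Euclid's algorithm on two random integers of size $t$ takes about a constant times $\log t$ steps, and Hensley \cite{H} showed that the fluctuations are Gaussian. Baladi and Vall\'ee \cite{BV} extended this to all digit costs of moderate growth, and Kim, Lee and Lim \cite{KLL} proved the analogue for the five Euclidean imaginary quadratic fields. In all these cases the ring is discrete in $\R$ or $\mathbb C$. In this paper we treat rings of integers with infinitely many units. To our knowledge neither the limit law nor the asymptotic mean was known for any of them, even for the textbook algorithm in $\Z[\sqrt2]$.

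Let $K$ be a number field of degree $d$ with ring of integers $\OO$, and let $V=K\otimes\R=\prod_vK_v$, the product over the archimedean places. Let $|x|_v$ be the usual absolute value of the $v$-coordinate, and put
\[
d_v=[K_v:\R],\qquad \|x\|=\max_v|x|_v,\qquad N(x)=\prod_v|x|_v^{d_v}.
\]
Fix a bounded semialgebraic set $D\subset V$ whose $\OO$-translates partition $V$, and define $[z]\in\OO$ by $z-[z]\in D$. A \emph{division rule} is a partition of $D$ into finitely many non-empty semialgebraic sets $D_j$, together with matrices $g_j=\mat{\alpha_j}{\beta_j}{\gamma_j}{\delta_j}\in GL_2(\OO)$ such that
\begin{equation}\label{rule}
N(\gamma_jx+\delta_j)\le\kappa<1\quad\text{for }x\in D_j.
\end{equation}
The algorithm acts on columns $(a,b)\in\OO^2$ with $b\ne0$. It first replaces $a$ by $a-[a/b]b$. One step then applies the matrix $g_j$ for which $a/b\in D_j$. If the new $b$ is zero, the algorithm stops and $a$ is the greatest common divisor. Otherwise it replaces $a$ by $a-qb$, where $q=[a/b]$, and records the \emph{digit} $(j,q)$.

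Ordinary division is the rule with one piece and $g_1=\mat0110$. If moreover $D$ is a Voronoi cell of $\sum_vd_v|x|_v^2$, with any semialgebraic convention for ties, we obtain the \emph{nearest-integer algorithm}. For $\Z$ this is the centered algorithm, for imaginary quadratic rings it is the algorithm of \cite{KLL}, and for $\Z[\sqrt2]$ it rounds both coordinates of $r+s\sqrt2$. Rules with several pieces allow multiplications by units and several divisions per step, as in \cite{GM}.

A \emph{cost} is a function $c(j,q)\ge0$ with $c(j,q)=O(\log(2+\|q\|))$ that is positive on some digit occurring on a set of positive measure. We write $\Cost(a,b)$ for its sum over the recorded digits, and put $\Cost(a,0)=0$. Examples are the number of steps, the number of occurrences of a given digit, and the total binary length of the quotients.

The dynamical object behind the algorithm is the \emph{Gauss map}
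\[
T(x)=g_jx-[g_jx]\qquad(x\in D_j,\ \gamma_jx+\delta_j\in V^\times).
\]
Its derivative is an element of $V$. We put $\Delta_n=1/(T^n)'$ and $J_n=N(\Delta_n)$. By \eqref{rule} the map $T$ expands volume, but it can contract at some of the places: for $\Z[\sqrt2]$ it has a saddle fixed point (Remark \ref{saddle}). We require only that such behavior be rare.

\smallskip
\noindent{\bf Contraction condition.} There are $\rho\in(0,1)$ and $C$ such that
\begin{equation}\label{CC}
\sum_{T^nx=y,\ \|\Delta_n(x)\|>\rho^n}J_n(x)\le C\rho^n\qquad(n\ge1,\ y\in D).
\end{equation}

\begin{result}\leavevmode
\begin{itemize}
\item[(a)] Let a division rule satisfy the contraction condition. Then $T$ has a unique absolutely continuous invariant probability measure. Its density is bounded above and below, and it is exponentially mixing. For every cost there are $\mu,\sigma>0$ such that, for every bounded Jordan measurable $\Omega\subset V^2$ of positive volume and every $z\in\R$,
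\[
\lim_{t\to\infty}\frac{\#\{\xi\in\OO^2\cap t\Omega:\Cost(\xi)\le\mu\log t+z\sigma\sqrt{\log t}\}}{\#(\OO^2\cap t\Omega)}=\int_{-\infty}^z\frac{e^{-r^2/2}}{\sqrt{2\pi}}\,dr,
\]
and the mean cost is asymptotic to $\mu\log t$. The same holds for coprime pairs.
\item[(b)] The nearest-integer algorithms in $\Z[\sqrt2]$, $\Z[\frac{1+\sqrt5}2]$ and $\Z[\zeta_5]$ satisfy the contraction condition.
\item[(c)] Every number field of class number one has a division rule that satisfies the contraction condition.
\end{itemize}
\end{result}

Class number one is necessary in (c), since a division rule shows that every ideal is principal. Unlike \cite{BV,KLL}, we obtain no speed of convergence. Nearest-integer division also satisfies \eqref{rule} in $\Z[\sqrt3]$ and $\Z[\frac{1+\sqrt{13}}2]$. We have not verified \eqref{CC} for these two algorithms, only for modifications of them (Remark \ref{blocks}).

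The proofs in \cite{BV,KLL} rest on uniform expansion and a Markov partition, and they reach rational points through Dirichlet series. We use none of these. The discreteness of $\OO$ in $V$ shows that the inverse branches of $T^n$ overlap only subexponentially, and this yields a spectral gap on a variant of the oscillation spaces of Keller \cite{Ke} and Saussol \cite{Sa}. We then pass to integer inputs by matching them with cells of volume one on which almost the whole expansion is constant. Discreteness of the modular group was used for continued fractions in rank one by Lukyanenko and Vandehey \cite{LV}, and a different coupling with real trajectories gives limit laws over $\Z$ with a fixed denominator in \cite{FD}.

Section \ref{s:2} describes the inverse branches of $T$. Section \ref{s:3} bounds their overlaps, and Section \ref{s:4} deduces the spectral gap. The Gaussian law is proved for real trajectories in Section \ref{s:5} and for integer inputs in Section \ref{s:6}, which completes part (a). Parts (b) and (c) are proved in Section \ref{s:7}. Section \ref{s:8} applies the method to the Minkowski plane, where the ergodic theory of continued fractions was begun in \cite{BBLR}.

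\section{Branches of the Gauss map}\label{s:2}
We normalize Lebesgue measure $m$ by $m(D)=1$. Distances refer to $\|\cdot\|$, balls are open, and $\tilde D$ is the $1$-neighborhood of $D$. The boundaries of all $D_j$, and hence of $D$, lie in a real algebraic hypersurface $\Sigma$. The usual bound for sublevel sets of a polynomial gives $s_0>0$ with
\begin{equation}\label{thin}
m\{x\in\tilde D:\operatorname{dist}(x,\Sigma)\le\eta\}\le C\eta^{s_0}.
\end{equation}
By Dirichlet's unit theorem, every $\zeta\in V^\times$ can be \emph{balanced}: there is a unit $u$ with $|u\zeta|_v\asymp N(\zeta)^{1/d}$ for all $v$.

To a word of digits $(j_1,q_1)\dots(j_n,q_n)$ we attach the matrix
\[
w=w_1\cdots w_n=\mat\alpha\beta\gamma\delta,\qquad w_k=g_{j_k}^{-1}\mat1{q_k}01,
\]
and we denote the word by $w$ as well. Its \emph{chain} at $y$ is $x_n=y$, $x_{k-1}=w_kx_k$, provided all denominators are invertible. The word is \emph{admissible} at $y$ if $y\in D$ and $x_{k-1}\in D_{j_k}$ for all $k$. Admissible words correspond bijectively to the points $x=x_0$ of $T^{-n}y$. The \emph{cylinder} of $w$ is the set of such points $x$ as $y$ varies.

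For a chain put
\[
E=\gamma y+\delta,\qquad \Delta=\frac{\det w}{E^2},\qquad Z=\frac\gamma E,\qquad J=N(\Delta)=N(E)^{-2}.
\]
Then
\begin{equation}\label{taylor}
w(y+\eta)=w(y)+\frac{\Delta\eta}{1+Z\eta},\qquad w'(y+\eta)=\frac{\Delta}{(1+Z\eta)^2}.
\end{equation}
In the admissible case $\Delta=\Delta_n(x)$ and $J=J_n(x)$, and we write $Z=Z_n(x)$. For one digit,
\[
\Delta=(\gamma_jx_0+\delta_j)^2/\det g_j,\qquad Z=-\gamma_j(\gamma_jx_0+\delta_j)/\det g_j.
\]
Fix $\Lambda\ge2$ that bounds the norms of both for $x_0\in\tilde D$. Since $Z=-w''/(2w')$, the chain rule gives
\begin{equation}\label{Z}
\|Z_n(x)\|\le\Lambda\sum_{k=0}^{n-1}\|\Delta_k(T^{n-k}x)\|,\qquad \Delta_0=1.
\end{equation}

We regard $c$ as a function on $D$ through the first digit, and put
\[
\varphi=-\tfrac12\log J_1\ge\log(1/\kappa),\qquad S_nf=\sum_{k<n}f\circ T^k.
\]
Thus $S_n\varphi(x)=\log N(E)$. The transfer operator is $\LL f(y)=\sum_{Tx=y}J_1(x)f(x)$.

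\begin{lem}\label{sum}
For one-digit chains in $\tilde D$ we have $J\asymp\prod_v(1+|q|_v)^{-2d_v}$. Consequently the sum of $J^{3/4}$ over these chains at $y$ is bounded uniformly in $y$, $\int_De^{\varphi/2}dm<\infty$, and $c\le C\varphi$.
\end{lem}
\begin{proof}
We have $\gamma_j\neq0$, since otherwise $\delta_j$ is a unit, contrary to \eqref{rule}. The element $\alpha_j-\gamma_j(y+q)=\det g_j/(\gamma_jx_0+\delta_j)$ is bounded below at each place and differs from $-\gamma_jq$ by a bounded amount. So its $v$-coordinate has size $\asymp1+|q|_v$, which gives the estimate for $J$. The sum converges by comparison with an integral over $V$, and $\int e^{\varphi/2}dm=\int\LL(J_1^{-1/4})dm$. Finally $\log(2+\|q\|)\le C(1+\varphi)\le C'\varphi$.
\end{proof}

A step that records a digit multiplies $N(b)$ by $e^{-\varphi}$. Hence
\begin{equation}\label{worst}
\Cost(a,b)\le C\log N(b)\qquad(b\ne0).
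\end{equation}

Call a word \emph{full} if it is admissible at every point of $D$.

\begin{prop}\label{full}
Every non-empty open set $U\subset D$ contains $w(D)$ for some full word $w$. For some $j$ there are full digits $(j,q)$ with $\min_v|q|_v$ arbitrarily large.
\end{prop}
\begin{proof}
A \emph{sector} at $x$ is a set $\{x+r\xi:0<r<r_0,\ \xi\in W\}$, where $W$ is a ball with closure in $V^\times$. Sectors are connected, and the image of a sector under a local diffeomorphism at $x$ contains a sector. Every sector contains one that avoids a given algebraic hypersurface: shrink $W$ until the lowest homogeneous part at $x$ of the defining polynomial has no zero on $\overline W$, and then decrease $r_0$.

Start with a sector $S\subset U$ at a point $x=a/b\in K$. After shrinking, $S$ avoids $\Sigma$ and so lies in a single $D_j$, with $x\in\overline{D_j}$. If $\gamma_jx+\delta_j\ne0$, this element of $K$ is invertible in $V$. Then $g_jS$ contains a sector at $g_jx$ that lies in a single translate $q+D$. We obtain a sector in $D$ at $g_jx-q$, which the digit $(j,q)$ pulls back into $S$. The new point has a non-zero denominator of norm at most $\kappa N(b)$. So after finitely many repetitions we reach a sector $S\subset D_j$ at a point $x$ with $\gamma_jx+\delta_j=0$. Now
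\[
g_j(x+r\xi)=\frac{\alpha_j}{\gamma_j}-\frac{\det g_j}{\gamma_j^2\,r\xi}.
\]
Thus $g_jS$ contains arbitrarily large balls on which all coordinates are arbitrarily large. These contain translates $q+D$, and both assertions follow.
\end{proof}

\section{Overlaps of branches}\label{s:3}
Although cylinders are disjoint, they may be much thinner than the boxes predicted by the derivative. The next lemma shows that these boxes are nearly disjoint too.

\begin{lem}\label{overlap}
Fix $y\in D$, $n\ge1$, $R\ge1$ and numbers $r_v>0$. Let $X$ be the set of $x\in T^{-n}y$ with $\|Z_n(x)\|\le R$ and $r_v\le|\Delta_n(x)|_v<2r_v$ for all $v$. Then each point of $V$ lies in at most $CR^{8d}$ of the boxes
\[
B_x=\{z:|z-x|_v<r_v\text{ for all }v\},\qquad x\in X.
\]
\end{lem}
\begin{proof}
Suppose that the boxes of $x=wy$ and $\tilde x=\tilde wy$ meet. Then $\xi=(\tilde x-x)/\Delta$, $\lambda=\tilde\Delta/\Delta$ and $\lambda^{-1}$ all have $\|\cdot\|\le2$. With $P=\mat1y01$ we have $wP=E\mat{\Delta+xZ}{x}{Z}{1}$, and likewise for $\tilde w$. Therefore
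\[
P^{-1}w^{-1}\tilde wP=\frac{\tilde E}E
\begin{pmatrix}\lambda+\xi\tilde Z&\xi\\ \tilde Z-Z(\lambda+\xi\tilde Z)&1-Z\xi\end{pmatrix}.
\]
As $N(\tilde E/E)=N(\lambda)^{-1/2}$ is bounded, there is a unit $u$ with $\|u\tilde E/E\|\le C$. The four entries of $uw^{-1}\tilde w$ are then elements of $\OO$ of size $O(R^2)$. There are $O(R^{8d})$ such matrices, and for fixed $x$ each of them determines $\tilde x$.
\end{proof}

From here to the end of Section \ref{s:6} we assume the contraction condition. Functions on $D$ are extended by zero. Put
\[
M_n=\|\LL^n1_D\|_\infty,\qquad f^*_\eta(z)=\operatorname{ess\,sup}_{B(z,\eta)}|f|.
\]
The sequence $M_n\ge1$ is submultiplicative, and it is finite by Lemma \ref{sum}.

\begin{prop}\label{smooth}
For $0<\varepsilon<1$, $n\ge1$ and bounded $f$,
\begin{equation}\label{eq:smooth}
\|\LL^nf\|_\infty\le Cn^d\Lambda^{8d\varepsilon n}\int f^*_{\rho^n}\,dm+C\|f\|_\infty\sum_{\varepsilon n\le k\le n}\rho^kM_{n-k}.
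\end{equation}
Moreover, $M_n^{1/n}\to1$.
\end{prop}
\begin{proof}
For almost every $y$, all points of $T^{-n}y$ are Lebesgue points of $f$. We divide them into three classes.

The first class consists of those $x$ with $\|\Delta_k(T^{n-k}x)\|>\rho^k$ for some $k\in[\varepsilon n,n]$. By \eqref{CC} the sum of $J_n$ over it is at most $C\sum_k\rho^kM_{n-k}$.

The second class consists of those $x$ with $J_n(x)<e^{-An}$. By Lemma \ref{sum} the sum of $J_n$ over it is at most $e^{-An/4}\sum J_n^{3/4}\le e^{-An/4}C^n$. We fix $A$ so large that this is at most $\rho^n$.

The remaining points satisfy $e^{-An}\le|\Delta_n(x)|_v\le\rho^n$ for all $v$, and $\|Z_n(x)\|\le C\Lambda^{\varepsilon n}$ by \eqref{Z}. They fall into $O(n^d)$ sets $X$ as in Lemma \ref{overlap}, with dyadic $r_v\le\rho^n$. Since $J_n(x)\asymp m(B_x)$ and $|f(x)|\le f^*_{\rho^n}$ on $B_x$, each such set contributes at most $C\Lambda^{8d\varepsilon n}\int f^*_{\rho^n}dm$. This proves \eqref{eq:smooth}.

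Let $M=\lim M_n^{1/n}\ge1$. Taking $f=1_D$ gives $M\le\max(\Lambda^{8d\varepsilon},\rho^\varepsilon M^{1-\varepsilon})$. The second entry is less than $M$, so $M\le\Lambda^{8d\varepsilon}$ for every $\varepsilon$. Hence $M=1$.
\end{proof}

\section{Contraction condition implies a spectral gap}\label{s:4}
Fix $0<s\le\min(1,s_0/2)$ with $\Lambda^{2s}\rho<1$. Let $\osc_\eta f(z)$ be the essential oscillation of a real function $f$ on $B(z,\eta)$, and put
\[
|f|_s=\sup_{0<\eta\le1}\eta^{-s}\|\osc_\eta f\|_{L^2(V)},\qquad \|f\|_\BB=\|f\|_1+|f|_s.
\]
Let $\BB$ be the space of bounded functions vanishing outside $D$ for which this norm is finite. It contains $1_D$ by \eqref{thin}, and it is dense in $L^1(D)$. Since $f^*_\eta\le|f|+\osc_\eta f$ almost everywhere,
\begin{equation}\label{embed}
\int f^*_\eta\,dm\le\|f\|_1+C\eta^s|f|_s,\qquad \|f\|_\infty\le C\int f_1^*\,dm\le C'\|f\|_\BB.
\end{equation}
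In particular $\BB$ is complete.

\begin{lem}\label{osc}
There are $\theta_n\to0$ and $C_n$ such that
\[
|\LL^nf|_s\le\theta_n|f|_s+C_n\|f\|_\infty\qquad(f\in\BB).
\]
Also $\LL(cf)$ and $\LL(\varphi f)$ belong to $\BB$ for $f\in\BB$.
\end{lem}
\begin{proof}
Fix $n$. For $\eta$ bounded below we have $\|\osc_\eta\LL^nf\|_2\le C_n\eta^s\|f\|_\infty$ trivially, so we may take $\eta$ small in terms of $n$.

Consider a word of length $n$ that is admissible at some point of $B(y,\eta)$. The quantities $\Delta$ and $Z$ of its final segments are bounded by a constant depending only on $n$. By \eqref{taylor} its chain exists on the whole ball, the points of the chain move by less than $C_n\eta$, and $J$ changes by a factor $1+O_n(\eta)$. Call the word \emph{cut} if its chain at $y$ comes within $C_n\eta$ of $\Sigma$.

A word that is not cut is admissible on the whole ball. With $x=wy$, its contribution to $\osc_\eta\LL^nf(y)$ is at most
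\[
J_n(x)\bigl(\osc_{2\|\Delta_n(x)\|\eta}f(x)+C_n\eta\|f\|_\infty\bigr).
\]
The cut words contribute at most $4\|f\|_\infty G(y)$, where $G(y)$ is the sum of $J$ over all chains at $y$ that lie in $\tilde D$ and come within $C_n\eta$ of $\Sigma$.

To estimate $G$, define $\tilde\LL$ like $\LL$, but with all one-digit chains in $\tilde D$. It is bounded on $L^\infty(\tilde D)$ by Lemma \ref{sum}. It is bounded on $L^1(\tilde D)$ because a point is the initial point of boundedly many such chains. If $\Sigma'$ is the closed $C_n\eta$-neighborhood of $\Sigma$, then
\[
G\le\sum_{k=0}^n\tilde\LL^{n-k}(1_{\Sigma'}\tilde\LL^k1).
\]
Hence $\|G\|_\infty\le C_n$ and $\|G\|_1\le C_n\eta^{s_0}$, so $\|G\|_2\le C_n\eta^s$.

Let $X=\{\|\Delta_n\|>\rho^n\}$. The remaining oscillation terms add up to at most
\[
\LL^n(\osc_{2\rho^n\eta}f)+\LL^n(1_X\osc_{2\Lambda^n\eta}f).
\]
The Cauchy--Schwarz inequality gives $\|\LL^n(1_{X'}F)\|_2\le\|\LL^n1_{X'}\|_\infty^{1/2}\|F\|_2$ for any set $X'\subset D$. By \eqref{CC} we may therefore take
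\[
\theta_n=2M_n^{1/2}\rho^{sn}+2(C\rho^n)^{1/2}\Lambda^{sn}.
\]
This tends to zero by Proposition \ref{smooth} and the choice of $s$.

For the last assertion repeat the argument with $n=1$ and the weight $J\psi$, where $\psi=c(j,q)$ or $\psi=-\frac12\log J$. On the ball $\psi$ varies by $O(\eta)$, and $\sum J(1+|\psi|)^2$ is bounded by Lemma \ref{sum}. By Cauchy--Schwarz the oscillation terms have $L^2$ norm at most $C\|\osc_{2\Lambda\eta}f\|_2$, and the cut words contribute at most $C\|f\|_\infty G^{1/2}$. Both are $O(\eta^s)$ in $L^2$.
\end{proof}

\begin{thm}\label{gap}
There are $\vartheta<1$ and a probability density $h\in\BB$, bounded below on $D$ by a positive constant, such that $\LL h=h$ and
\[
\Bigl\|\LL^nf-h\int f\,dm\Bigr\|_\BB\le C\vartheta^n\|f\|_\BB\qquad(f\in\BB).
\]
\end{thm}
\begin{proof}
Choose $\varepsilon$ with $\Lambda^{8d\varepsilon}\rho^s<1$. Proposition \ref{smooth} and \eqref{embed} give $\vartheta_1<1$ such that
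\[
\|\LL^nf\|_\infty\le C\vartheta_1^n\|f\|_\BB+C_n\|f\|_1.
\]
Fix $n_0$ with $\theta_{n_0}\le1/2$. Iterating Lemma \ref{osc},
\[
|\LL^{kn_0}f|_s\le2^{-k}|f|_s+C\sum_{i<k}2^{i-k}\|\LL^{in_0}f\|_\infty.
\]
Together these inequalities give $n_1$ and $C_0$ with $|\LL^{n_1}f|_s\le\frac14|f|_s+C_0\|f\|_1$. Take $L\ge\max(6C_0,2|1_D|_s)$, and let $\mathcal C$ be the set of probability densities in $\BB$ with $|f|_s\le L$. Then $|\LL^{kn_1}f|_s\le L/2$ for $f\in\mathcal C$ and $k\ge1$.

For a small $\eta$ depending only on $L$, every $f\in\mathcal C$ satisfies
\[
\int_D\operatorname{ess\,inf}_{B(z,\eta)}f\,dm(z)\ge1-CL\eta^s\ge\tfrac12.
\]
So $f\ge1/4$ almost everywhere on some ball of radius $\eta$, and hence on one of a fixed finite family of non-empty open subsets of $D$. Choose a full word for each of these sets by Proposition \ref{full}. By appending full digits we give all the words a common length $n_2$ that is a multiple of $n_1$. For each of them $J=N(\gamma y+\delta)^{-2}$ is bounded below on $D$. Hence there is $p\in(0,1/3]$ with $\LL^{n_2}f\ge p1_D$ for all $f\in\mathcal C$.

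It follows that $\LL^{n_2}f=p1_D+(1-p)\hat f$ with $\hat f\in\mathcal C$. By induction,
\[
\|\LL^{kn_2}(f_1-f_2)\|_\BB\le2(L+1)(1-p)^k\qquad(f_1,f_2\in\mathcal C).
\]
If $f\in\BB$ has mean zero and small norm, then $1_D+f\in\mathcal C$ by \eqref{embed}. Since $\LL$ is bounded on $\BB$, its powers decay exponentially on the functions of mean zero. In particular $\LL^n1_D$ converges to a fixed point $h\in\mathcal C$, and $h=\LL^{n_2}h\ge p1_D$.
\end{proof}

\begin{cor}\label{mix}
The measure $\nu=h\,m$ is the unique absolutely continuous invariant probability measure, and $\sup_nM_n<\infty$. For $f\in\BB$ and $F\in L^1(D)$,
\[
\Bigl|\int f\cdot F\circ T^n\,dm-\int f\,dm\int F\,d\nu\Bigr|\le C\vartheta^n\|f\|_\BB\|F\|_1.
\]
Moreover, $\LL^nf\to h\int f\,dm$ in $L^1$ for every $f\in L^1(D)$.
\end{cor}
\begin{proof}
Use \eqref{embed} and the density of $\BB$ in $L^1(D)$.
\end{proof}

\section{Gaussian law for real trajectories}\label{s:5}
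Put
\[
\chi=\int\varphi\,d\nu>0,\qquad \bar c=\int c\,d\nu>0,\qquad \psi=c-\frac{\bar c}\chi\varphi.
\]

\begin{prop}\label{clt}
There is $\sigma_0>0$ with the following property. Let $x$ be a random point of $D$ with an absolutely continuous law, and let $\tau_\ell(x)$ be random times such that $\tau_\ell/\ell\to\omega>0$ in probability as $\ell\to\infty$. Then $S_{\tau_\ell}\psi/\sqrt{\omega\ell}$ converges in law to $\mathcal N(0,\sigma_0^2)$.
\end{prop}
\begin{proof}
We follow Gordin's method \cite{Go}. By Lemma \ref{osc} and Theorem \ref{gap}, the series $F=\sum_{n\ge1}\LL^n(h\psi)$ converges in $\BB$. So $f=F/h$ is bounded, and $\psi_0=\psi+f-f\circ T\in L^2(\nu)$ satisfies $\LL(h\psi_0)=0$. Under $\nu$ the functions $\psi_0\circ T^k$ form a stationary ergodic sequence of reverse martingale differences. For such a sequence $S_n\psi_0/\sqrt n$ converges in law to $\mathcal N(0,\sigma_0^2)$, where $\sigma_0^2=\int\psi_0^2\,d\nu$ (see \cite{Bi,Go}). Also $S_n\psi=S_n\psi_0+O(1)$.

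The limit is the same for any absolutely continuous law. Indeed, replacing $x$ by $T^kx$ for a fixed $k$ changes $S_n\psi/\sqrt n$ by $o(1)$ in probability, and the law of $T^kx$ tends to $\nu$ in total variation. By Doob's inequality,
\[
\Bigl\|\max_{|k-n|\le\varepsilon n}|S_k\psi_0-S_n\psi_0|\Bigr\|_{L^2(\nu)}\le C\sqrt{\varepsilon n}.
\]
Events of small $\nu$-measure have small probability. So we may replace $n=\lfloor\omega\ell\rfloor$ by $\tau_\ell$.

It remains to show that $\sigma_0>0$. Otherwise $\psi=f\circ T-f$, and for every full word $w$,
\begin{equation}\label{cob}
f(y)=f(wy)-\frac{\bar c}\chi\log N(\gamma y+\delta)+\text{const}\quad\text{for almost every }y\in D.
\end{equation}
Let $\varepsilon>0$. As $F,h\in\BB$ and $h$ is bounded below, $f$ has essential oscillation less than $\varepsilon$ on some ball in $D$. Choose a full word $w_0$, with bottom row $(\gamma_0,\delta_0)$, that maps $D$ into this ball. Let $w=w_0w_1$, where $w_1$ is a full digit $(j,q)$. Then
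\[
\log N(\gamma y+\delta)=\log N(\gamma_0w_1y+\delta_0)+\log N(\alpha_j-\gamma_j(y+q)).
\]
Let $\min_v|q|_v\to\infty$, as Proposition \ref{full} allows. The oscillation of the second term on $D$ tends to zero. So does that of the first, because $w_1(D)\subset D$ shrinks to a point and $N(\gamma_0x+\delta_0)\ge1$ on $D$. By \eqref{cob} the essential oscillation of $f$ on $D$ is at most $\varepsilon$.

Thus $f$ is constant. Now \eqref{cob} for a single full digit says that $N(\alpha_j-\gamma_j(y+q))$ is constant on $D$. This is false, since $\gamma_j\ne0$.
\end{proof}

\section{Gaussian law for integer inputs}\label{s:6}
\begin{thm}\label{integer}
The limit law and the asymptotic mean in part (a) of the Main Result hold for all pairs, with $\mu=d\bar c/\chi$ and $\sigma^2=d\sigma_0^2/\chi$.
\end{thm}
\begin{proof}
Up to an arbitrarily small volume, $\Omega$ is a finite disjoint union of closed cubes on each of which $b$ is invertible and $[a/b]$ is constant. We treat these cubes separately and apply the initial translation. So we may assume that $\Omega$ is a compact parallelepiped on which $b\in V^\times$ and $a/b\in D$. Let $\xi=(a,b)$ be uniformly distributed in the \emph{real} set $t\Omega$. Then $|b|_v\asymp t$, and $x=a/b$ has a bounded density that does not depend on $t$. Put
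\[
\ell=\log t,\qquad Y=\exp(\ell^{1/4}),\qquad R=\exp(\ell^{1/8}),\qquad n_*=\lceil d\ell/\log(1/\kappa)\rceil.
\]

Call $x$ \emph{regular} if for all $i,k\ge0$ with $i+k\le n_*$,
\[
\|\Delta_k(T^ix)\|\le R,\qquad \operatorname{dist}(T^ix,\Sigma)\ge1/R,\qquad \varphi(T^ix)\le\log R.
\]
Integrating \eqref{CC} gives $m\{\|\Delta_k\|>R\}\le C\rho^k$, and this set is empty unless $\Lambda^k>R$. Together with \eqref{thin}, Lemma \ref{sum} and $\sup M_n<\infty$, this shows that each condition fails with probability $O(R^{-\varepsilon})$ for a fixed $\varepsilon>0$. There are $O(\ell^2)$ conditions, so $x$ is regular with probability $1-o(1)$. For regular $x$, \eqref{Z} gives $\|Z_k(T^ix)\|\le R^{O(1)}$ in the same range.

For a word $w$ put $H_v(w)=\max(|\gamma|_v,|\delta|_v)$ and $H(w)=\prod_vH_v(w)^{d_v}$. Since $\gamma=EZ$ and $\delta=E(1-Zy)$,
\begin{equation}\label{height}
C^{-1}|E|_v\le H_v(w)\le C(1+\|Z\|)|E|_v.
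\end{equation}
Call $w$ \emph{stopped} if $H(w)\ge t^d/Y$ and no proper initial segment of $w$ has this property. Distinct stopped words have disjoint cylinders. Let $\tau(x)$ be the length of the stopped word with which the expansion of $x$ begins. For regular $x$, \eqref{height} shows that $\tau\le n_*$ and
\begin{equation}\label{stop}
S_\tau\varphi(x)=d\ell-\log Y+O(\log R),\qquad \log H(w)=d\ell-\log Y+O(\log R).
\end{equation}
By the ergodic theorem $\tau/\ell\to d/\chi$ in probability. Since $S_\tau c=\mu\ell+S_\tau\psi+O(\ell^{1/4})$ for regular $x$, Proposition \ref{clt} gives
\begin{equation}\label{real}
\frac{S_\tau c(x)-\mu\ell}{\sqrt\ell}\longrightarrow\mathcal N(0,\sigma^2)\quad\text{in law}.
\end{equation}

We now transfer \eqref{real} to lattice points. For each stopped word $w$ fix a unit $u$ with $|u|_vH_v(w)\asymp H(w)^{1/d}$ for all $v$. Let $Q\ni0$ be a half-open fundamental parallelepiped of $\OO^2$. The \emph{$w$-cells} are the sets $z+uwQ$ with $z\in\OO^2$. They partition $V^2$, and each has volume one and contains exactly one lattice point.

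\begin{lem}\label{cell}
Let $t$ be large. Suppose that $x=a/b$ is regular, with stopped word $w$, and that $\xi=(a,b)$ is at distance at least $t/R$ from the complement of $t\Omega$. Let $\xi'=(a',b')$ lie in the $w$-cell of $\xi$. Then $\xi'\in t\Omega$, the point $a'/b'$ lies in the cylinder of $w$, and the second entry of $w^{-1}\xi'$ has norm at most $YR^{O(1)}$.
\end{lem}
\begin{proof}
Let $y=T^\tau x$. Then $(uw)^{-1}\xi=b_*(y,1)$ with $b_*=b/(uE)$. By \eqref{height} and \eqref{stop},
\[
|b_*|_v\ge C^{-1}tH(w)^{-1/d}\ge Y^{1/d}R^{-O(1)},\qquad N(b_*)\le YR^{O(1)}.
\]
The vector $(uw)^{-1}\xi'$ differs from $b_*(y,1)$ by a bounded amount. It therefore equals $b_*'(y',1)$, where $\|y'-y\|$ and $\|b_*'/b_*-1\|$ are at most $\eta=Y^{-1/d}R^{O(1)}$. This gives the last assertion.

The number $\eta$ is smaller than any fixed power of $1/R$. By \eqref{taylor}, passing from $y$ to $y'$ moves the chain of $w$ by at most $2R\eta<1/R$. So the chain does not cross $\Sigma$, and $w$ is admissible at $y'$. Finally
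\[
a'/b'=wy',\qquad b'=b\,(b_*'/b_*)\bigl(1+Z(y'-y)\bigr).
\]
Hence $\|\xi'-\xi\|\le tR^{O(1)}\eta<t/R$, and $\xi'\in t\Omega$.
\end{proof}

Call the cells occurring in Lemma \ref{cell} \emph{good}. Distinct good cells are disjoint, since those of different words lie over disjoint cylinders. They are contained in $t\Omega$ and cover all but a proportion $o(1)$ of it. As $\#(\OO^2\cap t\Omega)\sim\vol(t\Omega)$, they also contain all but a proportion $o(1)$ of its lattice points.

On a good cell the function $S_\tau c$ is constant. By Lemma \ref{cell} and \eqref{worst}, the cost of the lattice point of the cell differs from this constant by $O(\log Y)=o(\sqrt\ell)$. All cells have volume one, so \eqref{real} gives the limit law for lattice points. The asymptotic mean follows, because $\Cost/\ell$ is bounded by \eqref{worst} and tends to $\mu$ in probability.
\end{proof}

\begin{cor}
The same statements hold for coprime pairs. In particular, they hold for the reduced fractions $a/b\in K\cap D$ with $N(b)\le t^d$.
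\end{cor}
\begin{proof}
The cost depends only on $a/b$, and $\OO$ is a principal ideal domain. The pairs in $t\Omega$ divisible by $k\in\OO\setminus\{0\}$ correspond to the lattice points of $tk^{-1}\Omega$, to which Theorem \ref{integer} applies. Balancing $k$ shows that there are $O(t^{2d}/N(k)^2)$ non-zero such pairs, uniformly in $k$. M\"obius inversion over the ideals $(k)$ and dominated convergence give the limit law, and the mean follows as before.

For the last assertion take $\Omega=\{(a,b):a/b\in D,\ b\in\mathcal F,\ N(b)\le1\}$, where $\mathcal F$ is the standard fundamental cone for the units in $V^\times$.
\end{proof}

Together with Corollary \ref{mix}, this proves part (a) of the Main Result.

\section{Rules that satisfy the contraction condition}\label{s:7}
If $\sup\|\Delta_1\|<1$, then \eqref{CC} holds with an empty sum. The following criterion allows some expansion of the inverse branches.

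\begin{lem}\label{criterion}
Suppose that there are $\theta>0$ and $\lambda\in(0,1)$ such that
\[
\sum_{Tx=y}J_1(x)|\Delta_1(x)|_v^\theta\le\lambda
\]
for all $y$ and $v$. Then the contraction condition holds.
\end{lem}
\begin{proof}
By the chain rule, $\sum_{T^nx=y}J_n|\Delta_n|_v^\theta\le\lambda^n$. Put $\rho=\lambda^{1/(1+\theta)}$. The sum of $J_n$ over the points with $|\Delta_n|_v>\rho^n$ is then at most $\lambda^n\rho^{-\theta n}=\rho^n$.
\end{proof}

\begin{thm}
The nearest-integer algorithms in $\Z[\frac{1+\sqrt5}2]$, $\Z[\zeta_5]$ and $\Z[\sqrt2]$ are division rules that satisfy the contraction condition.
\end{thm}
\begin{proof}
For ordinary division $\Delta_1(x)=-x^2$.

\noindent{\bf Case 1: $\Z[\frac{1+\sqrt5}2]$.} The triangle with vertices $0,1,\frac{1+\sqrt5}2$ is acute. It has squared sides $2,3,3$ and area $\sqrt5/2$. The squared covering radius is therefore $9/10$, and $\|x\|^2\le9/10$ on $D$.

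\noindent{\bf Case 2: $\Z[\zeta_5]$.} For a prime $p$, the squared covering radius of $\Z[\zeta_p]$ under the form $\operatorname{Tr}(x\bar x)$ is $(p^2-1)/12$ (see \cite{Le}). So $|x|_1^2+|x|_2^2\le1$ on $\overline D$. A point of $\overline D$ with $\|x\|=1$ would be a vertex with one vanishing coordinate. But the vertices solve rational linear equations, so they are non-zero elements of $K$. Hence $\max_{\overline D}\|x\|<1$.

\noindent{\bf Case 3: $\Z[\sqrt2]$.} Here $\overline D$ is given by $|x_1+x_2|\le1$ and $|x_1-x_2|\le\sqrt2$, and $N\le1/2$ on it. Put $A=|x_1|$, $B=|x_2|$ and $z=1/x$. We apply Lemma \ref{criterion} with $\theta=3$. By Galois symmetry it suffices to prove that
\begin{equation}\label{966}
\sum_{z\in y+\OO,\ 1/z\in\overline D}A^8B^2\le0.966\qquad(y\in V).
\end{equation}

No non-zero $q=k+l\sqrt2$ satisfies both $|q|_1<1$ and $|q|_2<1+\sqrt2$: these inequalities force $|k|,|l|\le1$, and such $q$ are excluded by inspection. Multiplying by a unit, no non-zero $q$ satisfies both $|q|_1<\sqrt2-1$ and $|q|_2<(1+\sqrt2)^2$. So a half-open rectangle of size $1\times2.4$ or $0.4\times5.8$ contains at most one point of $y+\OO$. We cover each quadrant of the $z$-plane by columns of such rectangles, and use the convexity bound
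\[
\sum_{k\ge0}(p+kr)^{-2}\le\frac1{r(p-r/2)}\qquad(p>r/2).
\]

In a quadrant where $z_1z_2<0$ we have $A+B\le\sqrt2$ and $|A-B|\le1$, whence $|z_1|,|z_2|>0.82$. The function $A^8(\sqrt2-A)^2$ increases up to $A=0.8\sqrt2$, where it is less than $0.215$.
\begin{itemize}
\item For $0.82\le|z_1|<1.22$ we have $|z_2|>1.68$. We use height $5.8$, and the bound $A\le1+B$ after the first rectangle. The contribution is at most
\[
0.215+\frac{(1+1/7.48)^8}{7.48^2}+\frac{(1+1/13.28)^8}{5.8\cdot10.38}<0.294.
\]
\item For $1.22\le|z_1|<2.22$ we have $|z_2|>1.03$. With height $2.4$ the contribution is at most
\[
1.22^{-8}\Bigl((\sqrt2-1/1.22)^2+\frac1{2.4\cdot2.23}\Bigr)<0.112.
\]
\item For $|z_1|\ge2.22$ it is at most
\[
\Bigl(0.82^{-2}+\frac1{2.4\cdot2.02}\Bigr)\sum_{k\ge0}(2.22+k)^{-8}<0.004.
\]
\end{itemize}

In a quadrant where $z_1z_2>0$ we have $A+B\le1$. So $|z_1|,|z_2|>1$ and $A^8B^2\le0.8^8\cdot0.2^2$. We use height $2.4$.
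\begin{itemize}
\item For $1\le|z_1|<2$ we have $|z_2|>2$. Treating the first four rectangles separately, the contribution is at most
\[
4\cdot0.8^8\cdot0.2^2+\frac1{2.4\cdot10.4}<0.068.
\]
\item For $|z_1|\ge2$ it is at most
\[
\Bigl(1+\frac1{2.4\cdot2.2}\Bigr)\sum_{k\ge2}k^{-8}<0.005.
\]
\end{itemize}
The five bounds add up to $0.483$, and there are two quadrants of each kind. This proves \eqref{966}.
\end{proof}

\begin{rem}\label{saddle}
The averaging in Case 3 cannot be avoided. The equation $1/x-(2\sqrt2-3)=x$ has a solution $x\approx(1.089,-0.167)$ in the interior of $D$. It is a fixed point at which $T$ contracts the first coordinate.
\end{rem}

\begin{thm}\label{exist}
If $K$ has class number one, then for every $D$ there is a division rule with $\|\Delta_1\|\le1/4$.
\end{thm}
\begin{proof}
Let $x\in\overline D$ and $\varepsilon>0$. The pigeonhole principle on $V/\OO$ gives $\gamma,\delta\in\OO$ with $\gamma\ne0$ and $\|\gamma x+\delta\|<\varepsilon$. Divide both by a balanced generator of the ideal $(\gamma,\delta)$. Its coordinates are bounded below by a constant depending only on $K$. For small $\varepsilon$ we thus obtain the bottom row of a matrix in $SL_2(\OO)$ with $\|\gamma x+\delta\|<1/2$.

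This condition on $x$ is open and semialgebraic, so finitely many such matrices $g_j$ serve for all of $\overline D$. Let $D_j$ be the set of points of $D$ for which $g_j$ is the first that serves, and discard the empty pieces.
\end{proof}

\begin{rem}\label{blocks}
Suppose that $N\le\kappa<1$ on $D$. Then the $g_j$ can be chosen as products of norm-decreasing ordinary divisions, followed by a rescaling by units. Starting at $x_0\in\overline D$, iterate $x_{k+1}=1/x_k-[1/x_k]$ until $N(x_0\cdots x_k)$ is small or zero. The resulting matrix has $\gamma x_0+\delta=x_0\cdots x_k$. For a suitable unit $u$, multiplying it on the left by $\operatorname{diag}(u^{-1},u)$ gives $\|\gamma x_0+\delta\|<1/2$. This inequality and the decrease of the norms persist near $x_0$, and compactness applies as above. The total number of divisions is a cost, up to a bounded error, so it is asymptotically normal.
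\end{rem}

\section{Continued fractions in the Minkowski plane}\label{s:8}
Barreto-Rosa, Burelle, Lukyanenko and Richey \cite{BBLR} proved convergence and ergodicity for continued fractions in $\R^{1,1}$ that decouple into one-dimensional maps, and proposed the study of systems that do not. The simplest of these rounds to the lattice $\Z^2$, with the centered unit square as fundamental domain. In light-cone coordinates it is given by
\[
V=\R\times\R,\qquad \OO=\{q\in\Z^2:q_1\equiv q_2\bmod2\},\qquad \overline D=\{|x_1|+|x_2|\le1\},
\]
and $T(x)=1/x-[1/x]$. Here $N\le1/4$ on $D$.

\begin{thm}
Theorem \ref{gap} and Corollary \ref{mix} hold for this map. For almost every $x$, the convergents $w(0)$, where $w$ runs through the initial words of $x$, tend to $x$.
\end{thm}
\begin{proof}
Lemma \ref{sum} holds as before. In Lemma \ref{overlap} no balancing is needed, since $\det w=\pm1$ gives $|\tilde E/E|_v=|\lambda|_v^{-1/2}$. With $A=|x_1|$ and $B=|x_2|\le1-A$ we have
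\[
J_1|\Delta_1|_1^\theta\le J_1^{3/4}\max_{0\le A\le1}A^{2\theta+1/2}(1-A)^{1/2}.
\]
The maximum tends to zero as $\theta\to\infty$. So Lemmas \ref{sum} and \ref{criterion} and symmetry give the contraction condition.

Only Proposition \ref{full} needs a new argument. All digits with both coordinates large are full. The descent from a point of $\Q^2$ now ends with a sector at a point with $x_1x_2=0$. If this point is $0$, we finish as before. Otherwise, say, $x_2=0\ne x_1$. The inverse of the sector then contains an open rectangle $I\times I'$ with $|I'|>2$. Since $\OO$ contains $(1,1)$ and $(0,2)$, we can translate $I$ by any integer and at the same time arrange that $0\in I'$.

If $I$ contains an integer, we obtain a neighborhood of $0$ and are done. If not, translate $I$ into $(-1,1)\setminus\{0\}$ so that its midpoint has absolute value at most $1/2$, and let $I_1$ be its middle half. For small $\eta$ the rectangle $I_1\times(0,\eta)$ lies in $D$ and in the translated rectangle. Its inverse is $(1/I_1)\times(1/\eta,\infty)$, and $|1/I_1|\ge4|I_1|=2|I|$. After finitely many repetitions the interval contains an integer. This proves Proposition \ref{full}, and Sections \ref{s:3} and \ref{s:4} now apply without further change.

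By \eqref{CC} and the Borel--Cantelli lemma, $|E|_v\to\infty$ at both places for almost every $x$. If $|\delta|_v=0$, then $|\gamma|_v=1$ and $|E|_v\le1$. So $|\delta|_v\ge1$ for all long enough words, and
\[
|x-w(0)|_v=\frac{|y|_v}{|\delta E|_v}\longrightarrow0.\qedhere
\]
\end{proof}

The Lorentzian inversion $x\mapsto x/(x_1x_2)$ is $1/x$ followed by the exchange of the two coordinates. This exchange commutes with $T$ almost everywhere and preserves $\nu$. The system defined by that inversion therefore has the same invariant measure, and it too is mixing and almost everywhere convergent.

\end{document}
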